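\documentclass[11pt,draftcls,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\rank}{{\rm rank}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bzero}{\mathbf{0}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}

\begin{document}
\title{An Elementary Proof of the Degrees of Freedom Bound for Interference Alignment in a MIMO Interference Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
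\maketitle

\begin{abstract}
Consider linear interference alignment among $K$ multi-antenna users over a generic constant channel. Razaviyayn, Lyubeznik and Luo proved that alignment is impossible if some set of cross links imposes more equations than its beamformers have free parameters. We prove this theorem by estimating one integral in two ways. A suitable negative power of the interference leakage, integrated over the beamformers, has finite mean under Rayleigh fading, yet it is infinite for every channel that admits alignment. The argument uses linear algebra, polar coordinates and Tonelli's theorem. It needs no normal form for the beamformers and no dimension theory of fields, varieties or manifolds. We also give a short proof of the converse in the case where all users send $d$ streams and $d$ divides every antenna number.
\end{abstract}

\section{Introduction}

Consider $K$ transmitter--receiver pairs that share one wireless medium. Interference alignment seeks beamformers that confine the interference at each receiver to a subspace, leaving the remaining dimensions to the desired signal. With long generic channel extensions, it yields total degrees of freedom (DoF) proportional to $K$ \cite{CJ}. Without extensions, the beamformers must solve a fixed system of bilinear equations. Yetis \textit{et al.} \cite{YGJK} called this system \emph{proper} if no subsystem has more equations than free variables, and proposed properness as a test of feasibility. The main theorem of Razaviyayn, Lyubeznik and Luo \cite{RLL} confirms that the count is a necessary condition, for all antenna numbers, all stream numbers and all sets of cross links.

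The proofs known to us take two steps. They first parametrize the beamformers modulo changes of basis, and then apply a theorem saying that a nonlinear map cannot increase dimension. In \cite{RLL}, each beamformer is pivoted so as to contain an identity block, a block of each channel matrix is expressed through the remaining data, and transcendence degrees are compared. The last step can be replaced by the easy case of Sard's theorem, but the pivoting and elimination remain. Bresler, Cartwright and Tse \cite{BCT}, who obtained the bound independently for subsets of users, work with an incidence variety over a product of Grassmannians and apply the theorem on the dimension of fibers. The same count occurs in the theory of quiver representations \cite{Schofield}. Later treatments develop these two approaches further \cite{GBS,RLW,SL}.

In this paper we dispense with both steps. The changes of basis, which the earlier proofs remove, are what we use. They turn a single solution into a whole \emph{linear} space of solutions of the zero-forcing equations, and the codimension of this space is exactly the number $n$ of free variables. Near it, the leakage norm raised to the power $-s$ is not integrable if $s>2n$. On the other hand, for fixed beamformers the leakage is a Gaussian vector with one coordinate for each of the $m$ equations, so the same power has finite mean if $s<2m$. When $n<m$, the exponent $s=2n+1$ meets both conditions, and the theorem follows.

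Averaging a negative power over a random linear map is a classical device, which we borrow from Kaufman's proof of Marstrand's projection theorem \cite{Kaufman}. A related covering argument gives the null-space property of \cite{SRB}. In interference alignment, integral formulas on the solution manifold have been used to count solutions \cite{GBScount}. We are not aware of an earlier use of a negative moment to prove infeasibility.

For completeness we also prove the partial converse in \cite{RLL}. That proof keeps the matching construction of \cite{RLL} and only shortens the argument around it.

\section{System Model}

Transmitter $j$ has $M_j$ antennas, receiver $k$ has $N_k$ antennas, and $\bH_{kj}\in\C^{N_k\times M_j}$ is the channel matrix between them. We call $\bH=(\bH_{kj})_{k,j=1}^K$ the channel. User $k$ sends $d_k$ streams, using a transmit beamformer $\bV_k\in\C^{M_k\times d_k}$ and a receive beamformer $\bU_k\in\C^{N_k\times d_k}$. The DoF tuple $(d_1,\ldots,d_K)$ is \emph{achievable} over $\bH$ if the beamformers can be chosen so that
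\begin{align}
&\bU_k^H\bH_{kj}\bV_j=\bzero,\quad \forall\ j\neq k,\label{IA1}\\
&\rank\left(\bU_k^H\bH_{kk}\bV_k\right)=d_k,\quad\forall\ k.\label{IA2}
\end{align}
Users with $d_k=0$ contribute no equations and may be discarded. For a given tuple, $\cA$ denotes the set of channels over which it is achievable.

Let $\cJ=\{(k,j)\mid k\ne j\}$ be the set of cross links. For $\cI\subseteq\cJ$, let $R(\cI)$ be the set of receivers $k$, and $T(\cI)$ the set of transmitters $j$, that occur in the links $(k,j)\in\cI$. The numbers of equations and of free variables belonging to $\cI$ are
\[
m(\cI)=\sum_{(k,j)\in\cI}d_kd_j,\qquad
n(\cI)=\sum_{k\in R(\cI)}(N_k-d_k)d_k+\sum_{j\in T(\cI)}(M_j-d_j)d_j .
\]
The norm of a tuple of matrices is the Euclidean norm of all their entries. The terms ``null'' and ``almost every'' refer to Lebesgue measure.

\section{Bounding the DoF of Linear Interference Alignment}

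The following is Theorem~1 of \cite{RLL}.\footnote{In \cite{RLL}, the inequalities \eqref{I2} and \eqref{I3} are written with the two indices of each link interchanged. Since $\cJ$ is symmetric, the resulting families of inequalities are the same.}

\begin{thm}\label{thm:bd}
For almost every channel $\bH$, every achievable tuple $(d_1,\ldots,d_K)$ satisfies
\begin{align}
&\min\{M_k,N_k\}\ge d_k,\quad\forall\ k,\label{I1}\\
&\max\{M_j,N_k\}\ge d_k+d_j,\quad\forall\ j\ne k,\label{I2}\\
&n(\cI)\ge m(\cI),\quad\forall\ \cI\subseteq\cJ.\label{I3}
\end{align}
\end{thm}

The conclusion thus holds with probability one whenever the channel has a density. Section~\ref{sec:generic} shows that it also holds on a nonempty Zariski open set, which is the other meaning of ``generic'' in \cite{RLL}.

\begin{corollary}
For almost every channel, every achievable tuple has the following properties.
\begin{enumerate}
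\item[(a)] If $d_k=d$ for all $k$, then $K(K+1)d\le\sum_k(M_k+N_k)$.
\item[(b)] If $M_k+N_k=M+N$ for all $k$, then $\sum_kd_k\le K(M+N)/(K+1)$.
\end{enumerate}
\end{corollary}

Indeed, the choice $\cI=\cJ$ gives $(\sum_kd_k)^2+\sum_kd_k^2\le\sum_k(M_k+N_k)d_k$. This yields (a) directly, and (b) because $\sum_kd_k^2\ge(\sum_kd_k)^2/K$.

\subsection{Analytic Preliminaries}

We need two computations in polar coordinates. Let $s>0$, and set $0^{-s}=\infty$.

First, if $\bg\in\C^m$ has independent $\mathcal{CN}(0,1)$ entries, then
\begin{equation}\label{conv}
\E\|\bg\|^{-s}<\infty\qquad\text{for } s<2m,
\end{equation}
since this mean is a constant multiple of $\int_0^\infty r^{2m-1-s}e^{-r^2}dr$.

Second, let $L$ be a linear subspace of complex codimension $n$ in a complex Euclidean space, and let $B$ be a ball centered at a point of $L$. Then
\begin{equation}\label{div}
\int_B\dist(w,L)^{-s}\,dw=\infty\qquad\text{for } s>2n.
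\end{equation}
For $n=0$ the integrand is infinite everywhere. For $n\ge1$, the ball $B$ contains the product of a ball in $L$ and a ball of some radius $\rho$ about the origin of $L^\perp$. The integral is therefore at least a positive multiple of $\int_0^\rho r^{2n-1-s}dr=\infty$.

\subsection{Proof of Theorem~\ref{thm:bd}}

\begin{IEEEproof}
By \eqref{IA2}, all beamformers have full column rank, which gives \eqref{I1}. Almost every $\bH_{kj}$ has rank $\min\{M_j,N_k\}$. Multiplication by $\bU_k^H$ and by $\bV_j$ lowers the rank by at most $N_k-d_k$ and $M_j-d_j$ respectively. Hence \eqref{IA1} forces $\min\{M_j,N_k\}\le (N_k-d_k)+(M_j-d_j)$, which is \eqref{I2}.

Now fix a tuple satisfying \eqref{I1} and a set $\cI$ with $n:=n(\cI)<m:=m(\cI)$. There are finitely many such choices, so it suffices to show that $\cA$ is null. Write $w=\big((\bU_k)_{k\in R(\cI)},(\bV_j)_{j\in T(\cI)}\big)$, and let $\Omega$ be the bounded open set of those $w$ whose matrices have all their singular values in $(1,3)$. Put $s=2n+1$, so that $2n<s<2m$. Define the leakage $\Phi$ and the integral $Z$ by
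\[
\Phi(\bH,w)=\big(\bU_k^H\bH_{kj}\bV_j\big)_{(k,j)\in\cI}\in\C^m,\qquad
Z(\bH)=\int_\Omega\|\Phi(\bH,w)\|^{-s}\,dw .
\]

\emph{Step 1: $Z(\bH)<\infty$ for almost every $\bH$.}
Give $\bH$ independent $\mathcal{CN}(0,1)$ entries and fix $w\in\Omega$. Take the singular value decompositions of the beamformers. Since the law of each $\bH_{kj}$ is unitarily invariant, $\|\Phi(\bH,w)\|$ is distributed as $\|\mathbf{D}\bg\|$, where $\bg$ is as in \eqref{conv} and $\mathbf{D}$ is diagonal. Each diagonal entry is a product of two singular values, so $\|\mathbf{D}\bg\|\ge\|\bg\|$. By Tonelli's theorem and \eqref{conv},
\[
\E Z(\bH)\le{\rm vol}(\Omega)\;\E\|\bg\|^{-s}<\infty .
\]
The Gaussian density is everywhere positive, so $Z$ is finite outside a null set.

\emph{Step 2: $Z(\bH)=\infty$ for every $\bH\in\cA$.}
Take a solution $\bU_k,\bV_j$ of \eqref{IA1}--\eqref{IA2}. Then $\Phi(\bH,\cdot)$ vanishes on the linear space
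\[
L=\Big\{\big((\bU_k\mathbf{A}_k)_{k\in R(\cI)},(\bV_j\mathbf{B}_j)_{j\in T(\cI)}\big)\ \Big|\
\mathbf{A}_k\in\C^{d_k\times d_k},\ \mathbf{B}_j\in\C^{d_j\times d_j}\Big\}.
\]
By full column rank, $L$ has dimension $\sum_{k\in R(\cI)}d_k^2+\sum_{j\in T(\cI)}d_j^2$, and hence codimension $n$. Moreover $L$ meets $\Omega$, because each column space has an orthogonal basis of vectors of length $2$. Choose a ball $B\subseteq\Omega$ centered at a point of $L$. The map $\Phi(\bH,\cdot)$ is a polynomial in the real coordinates of $w$, so it has a Lipschitz constant $C>0$ on $B$. Comparing $w\in B$ with its orthogonal projection onto $L$, which also lies in $B$, we get $\|\Phi(\bH,w)\|\le C\,\dist(w,L)$. By \eqref{div},
\[
Z(\bH)\ge C^{-s}\int_B\dist(w,L)^{-s}\,dw=\infty .
\]

The two steps show that $\cA$ is null.
\end{IEEEproof}

\subsection{The Two Notions of Genericity}\label{sec:generic}

By a \emph{hypersurface} we mean the zero set of a nonzero polynomial in the entries of $\bH$. Such a set is null. The next lemma converts measure statements into Zariski statements, and it will also give the converse. It is a known consequence of Chevalley's theorem (compare \cite{RLL} and \cite[Theorem 1]{GBS}). We prove it directly by the classical specialization argument. This uses the primitive element theorem: a finite extension of a field of characteristic zero is generated by one element \cite[Chapter V]{Lang}.

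\begin{lemma}\label{lem}
For each tuple satisfying \eqref{I1}, either $\cA$ or its complement lies in a hypersurface.
\end{lemma}

\begin{IEEEproof}
Call a list of complex numbers \emph{independent} if no nonzero polynomial with rational coefficients vanishes at it. Completing the beamformers to invertible matrices shows that $\cA$ consists exactly of the channels $(\bP_k\bG_{kj}\bQ_j)_{k,j}$ in which $\bP_k,\bQ_j$ are invertible and the leading $d_k\times d_j$ block of $\bG_{kj}$ is zero for $k\ne j$ and invertible for $k=j$. Give independent values to all entries of the matrices $\bP_k,\bG_{kj},\bQ_j$ outside the zero blocks. The invertibility conditions then hold, and we obtain a channel $\bH^\star\in\cA$. If a nonzero rational polynomial $p$ vanishes at $\bH^\star$, then by independence $p((\bP_k\bG_{kj}\bQ_j)_{k,j})$ vanishes identically. In this case $p=0$ on $\cA$.

Otherwise the entries of $\bH^\star$ are independent. Write \eqref{IA1}--\eqref{IA2} as polynomial equations $f_i(\bH,x)=0$ with rational coefficients. Here $x$ lists the entries of all $\bU_k^H,\bV_k$ and one more unknown $z$, and \eqref{IA2} is expressed as $z\prod_k\det(\bU_k^H\bH_{kk}\bV_k)=1$. Let $x^\star$ be a solution for $\bH^\star$. Choose a maximal sublist $t^\star$ of $x^\star$ such that $(\bH^\star,t^\star)$ is independent. Then $\Q(\bH^\star,x^\star)$ is a finite extension of $\mathcal{K}=\Q(\bH^\star,t^\star)$. Let $\theta$ generate it, let $\mu\in\mathcal{K}[y]$ be the monic minimal polynomial of $\theta$, and write $x^\star=r(\theta)$ with $r$ a list of polynomials in $\mathcal{K}[y]$. For suitable $g_i\in\mathcal{K}[y]$ we have
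\[
f_i(\bH^\star,r(y))=\mu(y)\,g_i(y),\quad\forall\ i.
\]
By independence, these are identities between rational functions of $(\bH^\star,t^\star)$. Let the polynomial $q$ be a common denominator of the coefficients of $r$, $\mu$ and the $g_i$. The identities persist when $\bH^\star$ is replaced throughout by any $\bH$ with $q(\bH,t^\star)\neq0$. The polynomial $\mu$ remains monic of positive degree, so it has a complex root $y$, and $r(y)$ is then a solution for $\bH$. Since $q(\bH^\star,t^\star)\ne0$, the channels excluded form a hypersurface.
\end{IEEEproof}

If $\cA$ is null, its complement is not, so $\cA$ lies in a hypersurface. Only finitely many tuples satisfy \eqref{I1}, and a finite union of hypersurfaces is a hypersurface. This proves the Zariski form of Theorem~\ref{thm:bd}.

\begin{corollary}
The conclusion of Theorem~\ref{thm:bd} holds for all channels outside a hypersurface.
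\end{corollary}

\subsection{The Converse Direction}

By Lemma~\ref{lem}, a tuple is generically achievable as soon as $\cA$ contains a ball. We use this to prove Theorem~2 of \cite{RLL}. The center of the ball is the channel constructed there from Hall's theorem \cite{Hall}, which states that a finite family of finite sets has distinct representatives if, for every $\ell$, any $\ell$ of the sets together contain at least $\ell$ elements.

\begin{thm}\label{thm:ach}
Let $d_k=d\ge1$ for all $k$, and let every $M_k$ and $N_k$ be a positive multiple of $d$. Then $(d,\ldots,d)$ is achievable for generic channels, in either sense, if and only if
\begin{equation}\label{hall}
|\cI|\le\sum_{k\in R(\cI)}\Big(\frac{N_k}{d}-1\Big)+\sum_{j\in T(\cI)}\Big(\frac{M_j}{d}-1\Big),\quad\forall\ \cI\subseteq\cJ .
\end{equation}
\end{thm}

\begin{IEEEproof}
Condition \eqref{hall} is \eqref{I3} divided by $d^2$, so it is necessary. Suppose it holds. Split the antennas of each transmitter and each receiver into groups of size $d$, and call every group but the first \emph{spare}. The right side of \eqref{hall} counts the spare groups at the ends of the links in $\cI$. By Hall's theorem, we can assign to each cross link its own spare group at one of its two ends.

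Introduce unknown $d\times d$ matrices $\bX=(\bX_{kj})_{k\ne j}$. View each $\bU_k^H$ as a row, and each $\bV_j$ as a column, of $d\times d$ blocks, one block per group. Place $\bI$ at every first group, $\bX_{kj}$ at the group assigned to $(k,j)$, and $\bzero$ at the unassigned groups. Next, let $\bH^0_{kj}$ have a single nonzero block, equal to $\bI$. For $k\neq j$, this block joins the group assigned to $(k,j)$ to the first group at the other end of the link. For $k=j$, it joins the two first groups. Then
\[
\bU_k^H\bH^0_{kj}\bV_j=\bX_{kj}\quad(k\ne j),\qquad \bU_k^H\bH^0_{kk}\bV_k=\bI .
\]
For the channel $\bH=\bH^0+\bE$, condition \eqref{IA1} thus becomes the fixed point equation
\[
\bX_{kj}=-\bU_k^H(\bX)\,\bE_{kj}\,\bV_j(\bX),\quad\forall\ j\ne k.
\]
The right side is a polynomial in $\bX$ whose coefficients are linear in $\bE$. On the ball $\|\bX\|\le1$, its norm and its Lipschitz constant are therefore $O(\|\bE\|)$. For all small $\bE$ it is a contraction of this ball into itself, and so has a fixed point. At that point $\bU_k^H\bH_{kk}\bV_k=\bI+O(\|\bE\|)$, so \eqref{IA2} also holds for small $\bE$.

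Hence $\cA$ contains a ball about $\bH^0$ and lies in no hypersurface. By Lemma~\ref{lem}, its complement lies in one.
\end{IEEEproof}

We close with three remarks.
\begin{enumerate}
\item If $M_k=M$ and $N_k=N$ for all $k$, then \eqref{hall} reduces to $M+N\ge(K+1)d$, as noted in \cite{YGJK,RLL}. This inequality is the case $\cI=\cJ$, and it implies the other cases because $|\cI|\le(K-1)\min\{|R(\cI)|,|T(\cI)|\}$.
\item The proof of \eqref{I3} involves only the links in $\cI$, so the other channel matrices may be arbitrary. It also applies to real channels and real beamformers, with real Gaussian entries and $s=n+\frac12$.
\item Sufficiency is known beyond the setting of Theorem~\ref{thm:ach}, for instance for symmetric square systems with $K\ge3$ \cite{BCT}, and when $d$ divides the antenna numbers on one side only \cite{RLW}. We do not reprove these extensions.
\end{enumerate}

\end{document}
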